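# Unitary Representations of Hyperbolic ADE Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible unitary modules with finite dimensional weight spaces over the over-extended Kac–Moody algebras $R^{++}$, for every ADE root system $R$ other than $A_1,A_2,A_3,D_4$. Besides the highest and lowest weight modules there is a second branch. It consists of one module for each non-zero minuscule weight of norm at most 2, at most two modules of symmetric square type, and, for $A_4,\dots,A_7$, an arc of twisted adjoint modules (a single point for $A_7$). Among all over-extended ADE algebras, $E_{10}$ is the only one with no second branch.

## 1 Introduction

The unitary representations of affine Kac–Moody algebras are basic tools of conformal field theory. Those with finite dimensional weight spaces were classified by Chari and Pressley [4, 5]: the irreducible ones are highest weight modules, lowest weight modules, or components of loop modules. For the next extension of the ADE algebras, the over-extended algebras $R^{++}$, the unitary highest weight modules are known from Kac and Peterson [3]. We know of no classification that drops the highest weight assumption for any algebra of indefinite type.

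Ait Ben Haddou and Saidi [1] studied $R^{++}$ through its two affine subalgebras, which a simple reflection exchanges. They proposed necessary conditions for unitarity, and suggested that the Lorentzian signature produces a second branch of unitary representations. The aim of this paper is to replace those conditions by a complete classification. The exchange of the two affine subalgebras is one of our main tools.

Section 2 recalls earlier work and previews the results. Section 3 fixes conventions and states the theorems that we quote. Section 4 derives necessary conditions for unitarity, and Section 5 builds the modules that they allow. Section 6 collects the results in a theorem and a corollary. The last section contains comments.

## 2 Motivations

### 2.1 The question of a second branch

The condition proposed in [1] for a highest weight $y$ is that $2(\beta,y)/(\beta,\beta)$ be a non-negative integer for the roots $\beta$, including the time-like ones. Every positive multiple of a time-like root is a root, so this forces $(\beta,y)=0$. In fact the irreducible unitary highest weight modules are exactly the modules $L(\Lambda)$ with $\Lambda$ dominant integral [3]. A second branch must therefore have neither a highest nor a lowest weight. Following [8], we call such irreducible modules *non-standard*.

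We use the Chevalley–Serre definition of $R^{++}$, and not the list of roots and brackets in [1]. That list omits, for instance, the real roots $\gamma+\delta+\alpha+\alpha'$ with $\alpha,\alpha'\in R$ orthogonal.

### 2.2 Beyond highest weights

Examples of non-standard integrable modules are known. Penta [8] found some for a rank two hyperbolic algebra by decomposing $A_1^{++}$ under a subalgebra of the kind constructed in [7]. We use this device in Section 5. Sagaki and Yu [10] showed that a certain extremal weight module [9] of a quantized rank two hyperbolic algebra is irreducible, with finite dimensional weight spaces. Unitary standard modules of $E_{10}$ were realized on string states in [11].

These works give examples, and our question is what the full list is. We show the following.

(a) A non-standard unitary module is determined by its level zero part together with one operator on it.

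(b) The level zero part is a sum of components of loop modules whose evaluation weights satisfy $\sum_i\lambda_i^2\le2$. This bound plays the role of the intercept bound in the no-ghost theorem [12].

(c) For $R\ne A_1,A_2,A_3,D_4$, the constraints can be solved completely, and every solution occurs.

## 3 Hyperbolic ADE Lie algebras

### 3.1 Conventions

Let $R$ be an irreducible ADE root system of rank $n$, with roots of norm 2. Here the norm of $\nu$ means $\nu^2=(\nu,\nu)$. Write $\bar{\mathfrak g}$, $\bar{\mathfrak h}$, $Q$, $P$ and $\psi$ for its Lie algebra, Cartan subalgebra, root lattice, weight lattice and highest root. Simple roots $a_i$, fundamental weights $\omega_i$ and coordinates $\varepsilon_i$ are as in Bourbaki. A minuscule weight is always taken dominant and non-zero.

Take $\gamma,\delta$ orthogonal to $Q$, with $\gamma^2=\delta^2=0$ and $(\gamma,\delta)=-1$. The algebra $\mathfrak g=R^{++}$ has simple roots
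$$a_{-1}=\gamma-\delta,\qquad a_0=\delta-\psi,\qquad a_1,\dots,a_n .$$
Its Chevalley generators are $e_i,f_i$, its Cartan subalgebra is $\mathfrak h$, and its root lattice is $Q_{hyp}=Q\oplus\mathbb Z\gamma\oplus\mathbb Z\delta$. It is hyperbolic for $A_{n\le7}$, $D_{n\le8}$ and $E_{6,7,8}$, but we do not assume this. We abbreviate
$$a=a_{-1},\qquad e=e_{-1},\qquad f=f_{-1}.$$

An integral weight has the form
$$\nu=\mu+m\delta-k\gamma,\qquad \nu^2=\mu^2+2mk,$$
with *finite part* $\mu\in P$, *degree* $m\in\mathbb Z$ and *level* $k\in\mathbb Z$. We write $M_\nu$ for a weight space and $M[k]$ for the level $k$ part of a module. This is the level decomposition of Feingold and Frenkel [6].

The subalgebra $\hat{\mathfrak g}=\mathfrak g[0]$ is the affine algebra of $\bar{\mathfrak g}$, including its derivation. We write $x(j)=x\otimes t^j$. The shape of the Dynkin diagram gives, for $x\in\bar{\mathfrak g}$,
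$$[x(j),f]=0\quad(j\ge0),\qquad [x(j),e]=0\quad(j\le0).\tag{3.1}$$

### 3.2 Unitary modules

Throughout, a *unitary module* is a direct sum of **finite dimensional** weight spaces, with a positive definite Hermitian form for which $e_i^\dagger=f_i$.

Such a module is integrable. Indeed, each weight space has a basis of eigenvectors $v$ for the Casimir operator of the $i$-th $\mathfrak{sl}_2$. As long as $e_i^kv\neq0$, the ratio $\|e_i^{k+1}v\|^2/\|e_i^kv\|^2$ is a quadratic polynomial in $k$ with negative leading coefficient. So $e_i$ is locally nilpotent, and likewise $f_i$. The weights are therefore integral and invariant under the Weyl group.

Taking orthogonal complements shows that a unitary module is an orthogonal sum of irreducible ones. The same holds for each $M[k]$ as a $\hat{\mathfrak g}$-module. If $M$ is irreducible, the finite parts of its weights lie in one coset $c\in P/Q$, called the *class* of $M$.

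For $v\in M_{\mu+m\delta}$ we have
$$\|fv\|^2-\|ev\|^2=-m\|v\|^2 .\tag{3.2}$$
The vectors $fv$ and $ev$ have levels $1$ and $-1$, and their weights have norms
$$\mu^2+2m+2\qquad\text{and}\qquad\mu^2-2m+2 .\tag{3.3}$$

### 3.3 Quoted results

**(1) Presentation** [2, Prop. 5.2, Thm. 9.11]. A Kac–Moody algebra with symmetric Cartan matrix is defined by the Chevalley–Serre relations. Its roots have norm at most 2.

**(2) Positivity** [3], [2, Thm. 11.7]. Such an algebra has a Hermitian form for which $(\operatorname{ad}e_i)^\dagger=\operatorname{ad}f_i$. The root spaces are mutually orthogonal and positive definite. The Gram matrix of the simple coroots is the Cartan matrix. The modules $L(\Lambda)$ with $\Lambda$ dominant integral are unitary, as are the corresponding lowest weight modules.

**(3) Affine classification** [4, 5]. An irreducible unitary $\hat{\mathfrak g}$-module is a highest weight module if its level is positive, and a lowest weight module if its level is negative. At level zero it is one dimensional, or it is an irreducible summand of a loop module
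$$\mathcal L(\lambda_1,\dots,\lambda_r;z_1,\dots,z_r)=V(\lambda_1)\otimes\dots\otimes V(\lambda_r)\otimes\mathbb C[t^{\pm1}],\qquad x(j)\mapsto\sum_i z_i^j\,x^{(i)}\otimes t^j,$$
with its natural form. The $\lambda_i$ are non-zero dominant weights of $\bar{\mathfrak g}$. The $z_i$ are distinct points of the unit circle, and they matter only up to a common factor.

Let $w_m$ be the product of unit highest weight vectors with $t^m$. Then
$$h(j)w_m=(h,\xi_j)\,w_{m+j}\quad(h\in\bar{\mathfrak h}),\qquad \xi_j=\sum_i z_i^j\lambda_i .\tag{3.4}$$
Let $p=\gcd\{j:\xi_j\neq0\}$. The loop module is a sum of $p$ irreducible summands, each containing the $w_m$ for one residue class of $m$ modulo $p$.

Three irreducible modules of this kind will recur:

- $\mathcal L(\lambda)=\mathcal L(\lambda;1)$.
- $\mathcal X(\zeta)=\mathcal L(\omega_1,\omega_n;1,\zeta)$ in type $A_n$, with $\zeta\ne1$.
- $\mathcal S(2\omega)$, the summand of $\mathcal L(\omega,\omega;1,-1)$ equal to $\mathrm{Sym}^2V(\omega)$ in even degrees and to $\Lambda^2V(\omega)$ in odd degrees. Here $\omega=\omega_1$ or $\omega_n$ in type $A_n$, and $\omega=\omega_1$ in type $D_n$.

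## 4 Necessary conditions for unitarity

In this section $M$ is an irreducible unitary $\mathfrak g$-module of class $c$. In 4.1–4.3 the root system $R$ is arbitrary.

**General strategy.** We first reduce $M$ to the $\hat{\mathfrak g}$-module $M[0]$ and the operator $ef$. Positivity at level one then restricts $M[0]$. Finally, exchanging $\gamma$ and $\delta$ carries these restrictions back to levels $\pm1$, and this determines $ef$.

### 4.1 Reduction to level zero

**Lemma 1.** *The level zero part $U[0]$ of $U(\mathfrak g)$ is generated by $\mathcal U=U(\hat{\mathfrak g})$ and $ef$. If $M[0]\neq0$, then $M[0]$ is irreducible under $\hat{\mathfrak g}$ and $ef$ together, and with these operators it determines $M$ up to isomorphism.*

*Proof.* Write $\mathcal U=\mathcal U_-\mathcal U_0\mathcal U_+$, where $\mathcal U_\pm$ is generated by the $x(j)$ with $\pm j>0$ and $\mathcal U_0=U(\bar{\mathfrak g}+\mathfrak h)$. By (3.1),
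$$e\,\mathcal Uf=\mathcal U_-\mathcal U_0\,ef\,\mathcal U_+ .$$
The $\hat{\mathfrak g}$-modules $\mathfrak g[1]$ and $\mathfrak g[-1]$ are generated by $f$ and $e$. Hence $\mathfrak g[-1]\,\mathfrak g[1]\subset\mathcal U\,ef\,\mathcal U$.

The algebra $U[0]$ is spanned by words in $\hat{\mathfrak g}$ and $\mathfrak g[\pm1]$ with equally many letters of levels $1$ and $-1$. Exchanging adjacent letters of different levels changes a word by a shorter one. So, modulo shorter words, each word can be written as $y_1x_1\cdots y_sx_su$ with $y_i\in\mathfrak g[-1]$, $x_i\in\mathfrak g[1]$ and $u\in\mathcal U$. Induction on the length proves the first claim.

If $Y\subset M[0]$ is stable under $U[0]$, then $U(\mathfrak g)Y$ has level zero part $Y$. So $M[0]$ is irreducible over $U[0]$. Moreover, $M$ is the quotient of $U(\mathfrak g)\otimes_{U[0]}M[0]$ by its largest submodule with no level zero part. ∎

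### 4.2 Exchanging the two affine subalgebras

**Lemma 2.**

(i) *The degrees in $M[1]$ are bounded above, and those in $M[-1]$ are bounded below.*

(ii) *Let $\mu\in c$. Then $M[\pm1]$ has a weight of norm at least $\mu^2$ if and only if $\mu\mp\delta$ is a weight of $M$.*

*Proof.* We treat level 1; level $-1$ is symmetric. If $\nu$ is a weight of level 1, so is $\nu-\delta$, because $\|h(-1)v\|^2=\|h(1)v\|^2+h^2\|v\|^2$ for real $h\in\bar{\mathfrak h}$.

(i) By 3.3(3), $M[1]$ is a sum of level one highest weight modules. Their highest weights are $\omega+D\delta-\gamma$, where $\omega$ is the unique minuscule or zero weight in $c$. Each summand with $D\ge0$ contributes to the finite dimensional space $M_{\omega-\gamma}$. So there are only finitely many such summands.

(ii) The reflection $s_a$ exchanges $\gamma$ and $\delta$. Thus $\mu-\delta$ is a weight exactly when $\mu-\gamma$ is, and the latter has level 1 and norm $\mu^2$.

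Conversely, suppose a level one weight has norm at least $\mu^2$. A translation in the affine Weyl group carries it to $\mu+m\delta-\gamma$, and $m\ge0$ because the norm is preserved. Subtracting $m\delta$ gives the weight $\mu-\gamma$. ∎

**Lemma 3.** *If $M$ is non-standard, then $M[0]$ has an irreducible summand of dimension greater than one.*

*Proof.* Suppose $M[0]=0$. Then all levels have the same sign, say positive. A highest weight vector for $\hat{\mathfrak g}$ in the least level is killed by $e$, so $M$ has a highest weight.

Suppose next that $M[0]$ is a non-zero sum of one dimensional modules. Then $c=0$, and $\psi\pm\delta$ are not weights. By Lemma 2, all weights in $M[\pm1]$ have norm less than 2. Take $0\ne v\in M_{m\delta}$. By (3.3), $fv=0$ if $m\ge0$ and $ev=0$ if $m\le0$. So $v$ is a lowest or a highest weight vector. ∎

### 4.3 A bound on the evaluation weights

**Lemma 4.** *If a summand of $\mathcal L(\lambda_1,\dots,\lambda_r;z_1,\dots,z_r)$ occurs in $M[0]$, then*
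$$\sum_{i=1}^r\lambda_i^2\le2 .\tag{4.1}$$
*If $r=2$ and equality holds, then $2(\lambda_1,\lambda_2)\in\mathbb Z$.*

*Proof.* Put $u_m=fw_m$ for the $m$ with $w_m$ in the given summand, and $u_m=0$ for the other $m$. By Lemma 2(i), $u_m=0$ for $m\gg0$ and $ew_m=0$ for $m\ll0$. By (3.2), $\|u_m\|^2=-m$ for all $m\ll0$ in the relevant residue class. Hence
$$G(x)=\sum_m\|u_m\|^2x^{-m}$$
is a rational function. It has a double pole at $x=1$ and no pole in $0<|x|<1$.

By (3.1) and (3.4), the formal sum $u=\sum_m u_m$ satisfies $h(j)u=(h,\xi_j)u$ for $j>0$. Thus $u$ is a coherent state for the level one Heisenberg algebra, as in the vertex operator construction [13]. Explicitly, put
$$E=\exp\Big(\sum_{j\ge1}\frac{\xi_j(-j)}{j}\Big).$$
Then $[h(j),E]=(h,\xi_j)E$ for $j>0$. So the homogeneous components $u^0_m$ of $E^{-1}u$ are killed by all $h(j)$ with $j>0$, and they generate mutually orthogonal Fock spaces. Computing norms in $u=E\sum_m u_m^0$ gives
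$$G(x)=C(x)\exp\Big(\sum_{j\ge1}\frac{|\xi_j|^2x^j}{j}\Big),\qquad C(x)=\sum_m\|u_m^0\|^2x^{-m}.$$
Since $|\xi_j|^2=\sum_{i,l}(\lambda_i,\lambda_l)(z_i\bar z_l)^j$, we obtain
$$C(x)=G(x)\prod_{i,l}(1-z_i\bar z_l\,x)^{(\lambda_i,\lambda_l)} .\tag{4.2}$$

The series $C$ is non-zero and has non-negative coefficients, so it does not tend to 0 as $x\uparrow1$. The $z_i$ are distinct, so (4.2) is asymptotic to a non-zero multiple of $(1-x)^{\sum\lambda_i^2-2}$. This proves (4.1).

Suppose that $r=2$, that equality holds, and that $2(\lambda_1,\lambda_2)\notin\mathbb Z$. Then (4.2) is holomorphic at $x=1$ and has a branch point at $z_1\bar z_2$, on the unit circle. This contradicts Pringsheim's theorem, by which a power series with non-negative coefficients is singular at the positive point of its circle of convergence. ∎

### 4.4 Solutions

For the rest of this section, $R\ne A_1,A_2,A_3,D_4$. Let $\varpi$ be the minuscule weight in $c$ if $c\ne0$, and let $\varpi=\psi$ if $c=0$. It is a shortest non-zero vector of $c$.

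**Lemma 5.**

(i) *Every irreducible summand of $M[0]$ is one dimensional, or is one of $\mathcal L(\psi)$, $\mathcal X(\zeta)$, $\mathcal S(2\omega)$, or is $\mathcal L(\omega)$ with $\omega$ minuscule and $\omega^2\le2$.*

(ii) *All weights in $M[\pm1]$ have norm at most $\varpi^2$.*

(iii) *For $(\mu,m)\ne(0,0)$, the operator $ef$ acts on $M_{\mu+m\delta}$ as the scalar $\max(-m,0)$.*

*Proof.* **Solving (4.1).** A non-zero dominant weight $\lambda$ that is not minuscule has $(\lambda,\psi)\ge2$. So $\lambda^2\ge2$, with equality only for $\lambda=\psi$. The minuscule weights have norms
$$\frac{k(n+1-k)}{n+1}\ \ (A_n),\qquad 1,\ \frac n4,\ \frac n4\ \ (D_n),\qquad \frac43\ \ (E_6),\qquad \frac32\ \ (E_7),$$
and $E_8$ has none.

Thus $r\le2$ in Lemma 4. If $r=1$, then $\lambda_1$ is minuscule or equal to $\psi$. If $r=2$, then $\lambda_1,\lambda_2\in\{\omega_1,\omega_n\}$ in type $A_n$, and $\lambda_1=\lambda_2=\omega_1$ in type $D_n$.

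The only other solutions of (4.1) occur in $A_4$, with one weight in $\{\omega_1,\omega_4\}$ and the other in $\{\omega_2,\omega_3\}$. These give equality in (4.1) and have $(\lambda_1,\lambda_2)=2/5$ or $3/5$. Lemma 4 excludes them.

**Proof of (ii).** By this list, the finite parts of the weights of $M[0]$ have norm at most $\varpi^2$, with one possible exception. The conjugates of $2\omega$ may come from $\mathcal L(\omega,\omega;z_1,z_2)$, and they have norm $\varpi^2+2$.

Choose a root $\alpha\perp\varpi$ such that $\mu=\varpi+\alpha$ is not one of these conjugates:

- In type $A_n$ with $\varpi=\omega_2$, take $\alpha=\varepsilon_3-\varepsilon_4$. The case $\varpi=\omega_{n-1}$ is dual.
- In type $D_n$ with $\varpi=\psi$, take $\alpha=\varepsilon_3+\varepsilon_4$.
- In all other cases, take any root orthogonal to $\varpi$.

Then $\mu^2=\varpi^2+2$, and $\mu\pm\delta$ are not weights. All weights of $M$ have norm congruent to $\varpi^2$ modulo 2, so Lemma 2(ii) gives (ii).

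**Proof of (i).** By (ii) and Lemma 2(ii), the weights $2\omega\pm\delta$ do not occur. For $\mathcal L(\omega,\omega;z_1,z_2)$ we have $p=2$ if $z_2=-z_1$, and $p=1$ otherwise. So a summand of it can occur only if $z_2=-z_1$ and its vectors $w_m$ have even degree. That summand is $\mathcal S(2\omega)$.

**Proof of (iii).** If $(\mu,m)\ne(0,0)$, then $\mu^2+2|m|+2>\varpi^2$. By (ii) and (3.3), $f$ kills $M_{\mu+m\delta}$ when $m\ge0$, and $e$ kills it when $m\le0$. Finally, $[e,f]=-m$ on this space. ∎

### 4.5 The zero weight space

Lemma 5 determines $ef$ on $M[0]$ except on the weight space $M_0$, which occurs only in class 0. The next proof treats that space.

**Proposition 6.** *Let $M$ be non-standard. Then $M[0]$ has exactly one irreducible summand $Y$ of dimension greater than one, and $Y$ determines $M$ up to isomorphism. The possibilities for $Y$ are among the following:*

- *$\mathcal L(\omega)$, with $\omega$ minuscule and $\omega^2\le2$;*
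- *$\mathcal S(2\omega)$, in type $A_n$, or in type $D_n$ with $n\le8$;*
- *$\mathcal X(\zeta)$, in type $A_n$, with $\operatorname{Re}\zeta\le(3-n)/4$.*

*Proof.* **Non-zero class.** If $c\neq0$, then $ef$ is a scalar on each weight space of $M[0]$. By Lemma 1, $M[0]$ is irreducible over $\hat{\mathfrak g}$ and determines $M$. By Lemma 5(i), it is $\mathcal L(\omega)$, or $\mathcal S(2\omega)$ in type $A_n$.

**Two projections.** Now let $c=0$. The elements $e,f,e_0,f_0$ generate a copy of $\mathfrak{sl}_3$. The sum of the $M_\nu$ with $\nu\in\mathbb Za+\mathbb Za_0$ is a sum of finite dimensional irreducible modules over it.

Any such irreducible module, other than the trivial and adjoint ones, has one of the weights $\pm(a-a_0)$. These have norm 6 and level $\mp1$, which Lemma 5(ii) forbids. So only trivial and adjoint modules occur.

Consider the operators $\Pi=\frac12ef$ and $\Pi_0=\frac12f_0e_0$ on $M_0$. They vanish on the trivial modules. In each adjoint module they are the orthogonal projections onto two coroots at an angle of $120^\circ$. Hence they are orthogonal projections, and
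$$\Pi_0\,\Pi\,\Pi_0=\tfrac14\Pi_0 .\tag{4.3}$$

The operator $ef$ commutes with $\bar{\mathfrak g}$. By Lemma 5(iii), it kills every vector of non-zero weight in the degree zero part of $M[0]$. It therefore kills every non-trivial $\bar{\mathfrak g}$-isotypic component of that part. So $\Pi=J\Pi J$, where $J$ is the orthogonal projection of $M_0$ onto the $\bar{\mathfrak g}$-invariants.

**The possible summands.** Decompose $M[0]$ orthogonally, and let $Y_j$ be the summands of dimension greater than one. There is at least one, by Lemma 3.

If $Y_j=\mathcal L(\psi)$, take $0\ne v\in Y_j$ of weight $a_0$ and put $y=f_0v$. Then $\Pi_0y=y\ne0$ and $Jy=0$, contradicting (4.3).

So each $Y_j$ is $\mathcal X(\zeta)$ in type $A_n$, or $\mathcal S(2\omega_1)$ in type $D_n$. In degree zero it has a single line of invariants, spanned by a unit vector $\sigma_j$.

Write $e_0=x(1)$ and $V=V(\omega_1)$, and put $\zeta=-1$ in type $D_n$. Invariance of $\sigma_j$ gives $e_0\sigma_j=(1-\zeta)(x\otimes1)\sigma_j\otimes t$. Therefore
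$$\kappa_j:=\langle\Pi_0\sigma_j,\sigma_j\rangle=\frac{|1-\zeta|^2\operatorname{tr}_V(x^\dagger x)}{2\dim V}=\begin{cases}\dfrac{1-\operatorname{Re}\zeta}{n+1}&(A_n),\\[2mm]\dfrac2n&(D_n).\end{cases}$$

Both $J$ and $\Pi_0$ preserve $Y_j\cap M_0$, so $J\Pi_0\sigma_j=\kappa_j\sigma_j$. Taking matrix elements of (4.3) gives
$$\kappa_j\kappa_l\,\langle\Pi\sigma_j,\sigma_l\rangle=\tfrac14\kappa_j\delta_{jl}.$$
Hence
$$\Pi\sigma_j=b_j\sigma_j+\tau_j,\qquad b_j=\frac1{4\kappa_j},$$
where $\tau_j$ lies in the sum of the one dimensional summands of weight 0. Since $\Pi$ is an orthogonal projection,
$$\|\tau_j\|^2=b_j(1-b_j),\qquad \Pi\tau_j=(1-b_j)\,\Pi\sigma_j .$$
In particular $b_j\le1$. This reads $\operatorname{Re}\zeta\le(3-n)/4$ in type $A_n$, and $n\le8$ in type $D_n$.

The subspace $Y_j\oplus\mathbb C\tau_j$ is stable under $\hat{\mathfrak g}$ and $ef$. By Lemma 1 it is all of $M[0]$. The formulas above express $ef$ on it in terms of $Y_j$ alone, so $Y_j$ determines $M$. ∎

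## 5 Building the modules

We now realize each possibility in Proposition 6 by letting $\mathfrak g$ act on a larger Kac–Moody algebra $\mathfrak G$. The tools are the standard ones of root subalgebras [7], foldings and coverings of diagrams. Positivity comes from 3.3(2). It suffices each time to find a unitary module having a suitable weight, since Proposition 6 then identifies an irreducible summand with that weight.

### 5.1 Minuscule modules

Here $R$ is arbitrary. Let $\omega$ be minuscule with $\omega^2\le2$. In a Euclidean space containing $Q$, put $\beta=\omega+\eta$ with $\eta\perp Q$ and $\eta^2=2-\omega^2$.

The lattice $Q+\mathbb Z\beta$ is even, positive definite, and generated by a connected set of vectors of norm 2. It is therefore the root lattice of an irreducible ADE system $R'\supset R$. Let $\mathfrak G=R'^{++}$, with the same $\gamma$ and $\delta$.

The $a_i$, $-1\le i\le n$, are real roots of $\mathfrak G$. For $i\ne j$, the vectors $a_i-a_j$ and $(1-(a_i,a_j))a_i+a_j$ have norm at least 4, so they are not roots. Unit root vectors for the $a_i$ and their adjoints thus satisfy the Chevalley–Serre relations. This gives a homomorphism
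$$R^{++}\to R'^{++}\tag{5.1}$$
compatible with adjoints.

Consider the $\mathfrak g$-module
$$\bigoplus_{\nu\in\beta+Q_{hyp}}\mathfrak G_\nu .$$
The coset does not contain 0, so the module is a sum of root spaces and is positive definite. Orthogonal projection to $\mathfrak h^*$ is injective on the coset, so the weight spaces are finite dimensional. The projection does not increase norms, so all weights have norm at most 2.

Let $T(\omega)$ be an irreducible summand having the weight $\omega$. Its level zero part contains a component of a loop module. Its degrees at level zero are thus unbounded in both directions, and it is non-standard.

When Proposition 6 applies, the corresponding $Y$ is $\mathcal L(\omega)$. The only alternative is a module $\mathcal S$ of type $A_n$, which has a weight of norm $4n/(n+1)>2$.

### 5.2 Symmetric square modules

**An unfolding of $D_\ell^{++}$.** Let $\ell\ge5$. Take two copies of the diagram of $D_\ell^{++}$ with the node $\ell$ removed, and call their nodes $i'$ and $i''$, $-1\le i\le\ell-1$. Join $(\ell-1)'$ and $(\ell-1)''$ to a new node $*$. Let $\mathfrak G$ be the derived Kac–Moody algebra of this diagram. Define
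$$e_i=e_{i'}+e_{i''}\quad(i\le\ell-1),\qquad e_\ell=[\,e_{(\ell-1)'}-e_{(\ell-1)''},\,e_*\,],\qquad f_i=e_i^\dagger .$$

These satisfy the relations of $D_\ell^{++}$, as we check for each pair of indices:

- For two indices at most $\ell-1$, we have the diagonal embedding into two commuting copies.
- For two indices in $\{1,\dots,\ell\}$, we work in the $\mathfrak{sl}_{2\ell}$ of the chain $1',\dots,*,\dots,1''$. Take $e_{i'}=E_{i,i+1}$, $e_{i''}=-E_{-i-1,-i}$ and $e_*=E_{\ell,-\ell}$. Then $e_1,\dots,e_\ell$ are the standard generators of $\mathfrak{so}_{2\ell}$.
- The elements $e_\ell,f_\ell$ commute with the generators of index $0$ and $-1$, because the nodes involved are not adjacent.

So $\mathfrak G$ is a $D_\ell^{++}$-module. The vectors $e_{i'},e_{i''}$ have weight $a_i$, and $e_*$ has weight $2\varepsilon_\ell=a_\ell-a_{\ell-1}$.

The weights $a_{-1},\dots,a_{\ell-1},2\varepsilon_\ell$ are linearly independent. Each non-zero weight space is therefore a finite sum of root spaces, and is positive definite. The zero weight space is the span of the coroots.

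**Type $D_n$, $5\le n\le8$.** Take $\ell=n$. Let $\iota$ be the involution of $\mathfrak G$ that exchanges the two copies and negates $e_*$ and $f_*$. It preserves the form and fixes all the $e_i,f_i$. Its $(-1)$-eigenspace is thus a submodule, and it contains $e_*$.

The zero weight space of this submodule has as basis the differences of the coroots at $i'$ and $i''$. Their Gram matrix is twice the Cartan matrix of $E_{n+1}$, where $E_9=E_8^{(1)}$. This matrix is positive semidefinite for $n\le8$.

The quotient by the radical of the form is therefore unitary. It has the weight $2\varepsilon_n$, and hence the weight $2\omega_1$. An irreducible summand with this weight has $Y=\mathcal S(2\omega_1)$. We call it $S(2\omega_1)$.

**Type $A_n$, $n\ge4$.** Take $\ell=n+1$, and restrict $\mathfrak G$ along the homomorphism (5.1) for $A_n\subset D_{n+1}$. Take the sum of the $D_{n+1}^{++}$-weight spaces whose weights lie in $2\varepsilon_1+Q_{hyp}$, where $Q_{hyp}$ is the root lattice of $A_n^{++}$.

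This coset avoids 0 and projects injectively to $\mathfrak h^*$. We thus get a unitary $A_n^{++}$-module, for every $n\ge4$, and it has the weight $2\omega_1$. A summand with this weight has $Y=\mathcal S(2\omega_1)$, and we call it $S(2\omega_1)$. The coset of $-2\varepsilon_{n+1}$ gives $S(2\omega_n)$ in the same way.

### 5.3 Twisted adjoint modules

Let $R=A_n$ with $n\ge4$, and put $N=n+1$. Unroll the cycle in the diagram of $A_n^{++}$. The covering diagram has nodes $(i,j)$, with $-1\le i\le n$ and $j\in\mathbb Z$. Its edges join $(i,j)$ to $(i+1,j)$, and $(n,j)$ to $(0,j+1)$.

Let $\mathfrak G$ be the union of the derived Kac–Moody algebras of its finite subdiagrams, with the form of 3.3(2). Let $\phi$ be the automorphism given by $j\mapsto j+1$.

The sums $\sum_j\operatorname{ad}e_{(i,j)}$ and $\sum_j\operatorname{ad}f_{(i,j)}$ are finite on each vector. Over two adjacent nodes the covering is a disjoint union of edges, and over two non-adjacent nodes it has no edges. These operators therefore satisfy the relations of $\mathfrak g$. They commute with $\phi$.

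For $|\zeta|=1$, define
$$\langle x,y\rangle_\zeta=\sum_{j\in\mathbb Z}\zeta^{-j}\langle\phi^jx,y\rangle .$$
The sum is finite. This is a Hermitian form with $e_i^\dagger=f_i$, and its radical contains $(\phi-\zeta)\mathfrak G$.

**Non-zero weights.** Roots have connected support. So the roots of $\mathfrak G$ lying over a given non-zero weight form finitely many $\phi$-orbits, and each orbit is free. Modulo $(\phi-\zeta)\mathfrak G$, the weight space is the sum of one root space from each orbit. On this sum $\langle\ ,\ \rangle_\zeta$ equals the original form, so it is positive definite.

**Zero weight.** Modulo $(\phi-\zeta)\mathfrak G$, this space is spanned by the coroots at the nodes $(i,0)$. Their Gram matrix is the Cartan matrix of $A_n^{++}$, with the two entries linking $0$ and $n$ replaced by $-\zeta^{\pm1}$.

Deleting the node 0 leaves the positive definite Cartan matrix of $A_1\oplus A_n$. The inverse Cartan matrix of $A_n$ has corner entries $n/N$ and $1/N$. The Schur complement is therefore
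$$2-\frac12-\frac{2n}{N}-\frac{2\operatorname{Re}\zeta}{N}=\frac{2(1-\operatorname{Re}\zeta)}{n+1}-\frac12 .$$
It is non-negative exactly when $\operatorname{Re}\zeta\le(3-n)/4$. For these $\zeta$, the quotient of $\mathfrak G$ by the radical is a unitary module.

**Identifying the parameter.** The nodes with $i\ge0$ generate $\mathfrak{sl}_\infty$, with $e_{(i,j)}=E_{i+jN,\,i+jN+1}$. The weight space of $\psi$ in the quotient is spanned by $E_{1,N}$.

For $h=\operatorname{diag}(h_1,\dots,h_N)\in\bar{\mathfrak h}$, extend the $h_q$ periodically. Then $h(1)$ acts on $\mathfrak{sl}_\infty$ as the commutator with $\sum_qh_qE_{q,q+N}$. Since $E_{1,2N}=\phi E_{1-N,N}$, we get in the quotient
$$h(1)E_{1,N}=h_1E_{1-N,N}-h_NE_{1,2N}=(h,\omega_1+\zeta\omega_n)\,E_{1-N,N}.$$
The irreducible summand containing $E_{1,N}$ is non-standard and of class 0. By Proposition 6 and (3.4), it has $Y=\mathcal X(\zeta)$. We call it $X(\zeta)$.

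## 6 The classification

### 6.1 Theorem

*Let $R$ be an irreducible ADE root system of rank $n$, other than $A_1,A_2,A_3,D_4$. Up to isomorphism, the irreducible unitary $R^{++}$-modules with finite dimensional weight spaces are exactly the following:*

1. *the highest weight modules $L(\Lambda)$ with $\Lambda$ dominant integral, and the corresponding lowest weight modules;*
2. *the modules $T(\omega)$, one for each minuscule weight $\omega$ of $R$ with $\omega^2\le2$;*
3. *the modules $S(2\omega_1)$ and $S(2\omega_n)$ if $R=A_n$, and the module $S(2\omega_1)$ if $R=D_n$ with $n\le8$;*
4. *if $R=A_n$, the modules $X(\zeta)$ with $|\zeta|=1$ and $\operatorname{Re}\zeta\le(3-n)/4$.*

*The modules in 2–4 are non-standard and pairwise non-isomorphic.*

*Proof.* An irreducible unitary highest or lowest weight module is integrable, so it appears in 1. The modules in 1 are unitary by 3.3(2).

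By Proposition 6, a non-standard module is determined by $Y$, and the possible $Y$ are those indexing 2–4. Section 5 realizes each of them. These $Y$ are pairwise non-isomorphic: they are distinguished by their weights and, for $\mathcal X(\zeta)$, by the line $\mathbb C\xi_1$ in (3.4). ∎

The non-standard modules are counted in the following table.

| $R$ | modules $T$ | modules $S$ | modules $X$ |
|---|---|---|---|
| $E_8$ | 0 | 0 | none |
| $E_7$ | 1 | 0 | none |
| $E_6$ | 2 | 0 | none |
| $D_5,\dots,D_8$ | 3 | 1 | none |
| $D_n$, $n\ge9$ | 1 | 0 | none |
| $A_4,A_5,A_6$ | $n$ | 2 | a closed arc |
| $A_7$ | 7 | 2 | $X(-1)$ |
| $A_8$ | 6 | 2 | none |
| $A_n$, $n\ge9$ | 4 | 2 | none |

### 6.2 Corollary

*Let $R$ be any irreducible ADE root system. Every irreducible unitary $R^{++}$-module with finite dimensional weight spaces is a highest or lowest weight module if and only if $R^{++}=E_{10}$.*

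*Proof.* For $R=E_8$ this follows from the theorem. Every other $R$ has a minuscule weight of norm at most 2, and Section 5.1 then gives a non-standard unitary module. ∎

## 7 Conclusion and Comments

We have determined the irreducible unitary modules with finite dimensional weight spaces for all but four of the over-extended ADE algebras. The algebras covered include all ten simply laced hyperbolic algebras of rank at least seven. We close with three comments.

**(1)** A second branch, as suggested in [1], exists for every $R\neq E_8$. It does not consist of highest weight modules. Each of its members contains a level zero loop component, and so has space-like weights of arbitrarily large positive and negative degree.

**(2)** The adjoint representation is not unitary, because its Cartan subalgebra has a time-like direction. In type $A_n$, twisting it around the cycle of the diagram removes the negative direction exactly when $\operatorname{Re}\zeta\le(3-n)/4$. This inequality was obtained twice by independent calculations: from the projections in 4.5, and from the twisted Cartan matrix in 5.3.

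**(3)** The classification remains open for $A_1^{++}$, $A_2^{++}$, $A_3^{++}$ and $D_4^{++}$. Lemmas 1–4 and the modules of Section 5.1 apply to them. But (4.1) has more solutions in these cases, and Lemma 2 no longer determines $ef$ on all non-zero weight spaces.
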